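\documentclass[10pt,a4paper]{scrartcl}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Rl}{\mathbb R}
\newcommand{\Nl}{\mathbb N}
\newcommand{\HH}{\mathcal H}
\newcommand{\KK}{\mathcal K}
\newcommand{\GG}{\mathcal G}
\newcommand{\WA}{\mathcal A}
\newcommand{\CC}{\mathcal C}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\ran}{\operatorname{Ran}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\SP}{\operatorname{span}}
\newcommand{\ketbra}[2]{|#1\rangle\langle #2|}

\begin{document}
\title{Existence and uniqueness in the moment problem for Schwartz operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
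\maketitle

\begin{abstract}
Keyl, Kiukas and Werner proved that a positive Schwartz operator with analytic moment growth is determined by its moments. We show that, for $N$ degrees of freedom, it suffices that $2N$ linearly independent quadratures have determinate distributions, however fast the moments grow. We also show that a positive functional on the Weyl algebra comes from a Schwartz operator as soon as $2N-1$ independent quadratures satisfy Carleman's condition. Together with matching counterexamples this classifies all growth bounds on the moments of the $2N$ canonical operators: uniqueness holds if and only if every bound is quasi-analytic, and existence holds if and only if at most one is not. Finally we give necessary and sufficient conditions for the determinacy of individual states in three classes.
\end{abstract}

\section{Introduction}

The classical moment problem asks whether given numbers are the moments
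\[
m_\alpha=\int_{\Rl^d}\lambda^\alpha\,\mu(d\lambda)
\]
of a measure $\mu$, and whether this measure is unique. In several variables two of the basic answers are given in terms of the marginals. By the work of Eskin and Nussbaum \cite{Eskin,Nussbaum}, a positive semidefinite sequence is a moment sequence if all but one of its marginal sequences satisfy Carleman's condition. By a theorem of Petersen \cite{Petersen}, a measure with determinate marginals is determinate. See \cite{PS} for a survey.

The quantum version of the problem goes back to Woronowicz \cite{Wor}. The measure is replaced by a density operator $T$ on $L^2(\Rl^N)$, and the moments by the numbers $\tr(Q^\alpha P^\beta T)$. These are all finite precisely when $T$ is a Schwartz operator in the sense of Keyl, Kiukas and Werner \cite{KKW}. The main theorem of \cite{KKW} on this problem (Thm.~4.4 there) states that two positive Schwartz operators with the same moments coincide if they are \emph{analytic}. This means that
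\begin{equation}\label{wordbound}
\|R^A\sqrt T\|_2\le CK^nM_n\quad\text{for every product $R^A$ of $n$ canonical operators,}
\end{equation}
with $M_n=n!$. Under an analytic bound existence is known as well, even for general Lie groups \cite{Nelson,Neeb}. Uniqueness under a Carleman condition can be obtained by applying the classical theory to the Husimi function \cite{Avagyan,AKG}, so we regard that extension as known. In the negative direction, moments do not see the relative phase of two disjoint wave packets \cite{APP,LPY,SLC}, an effect recently developed further in \cite{Ma}. Moreover, positivity alone does not imply existence \cite{Wor,FS}.

In the present paper we determine exactly which growth bounds on the canonical operators give uniqueness and which give existence, and we obtain uniqueness results that need no such bound. In Sect.~\ref{sec:uniq} we prove a quantum version of Petersen's theorem: $T$ is determined by its moments if $2N$ independent quadratures have determinate distributions. In Sect.~\ref{sec:exist} we prove a quantum version of the Eskin--Nussbaum theorem. Sect.~\ref{sec:growth} contains the resulting classification (Thm.~\ref{classification}), for $2N$ separate bounds which are not assumed to be regular in any way. In particular, $n!$ can be replaced by $M_n$ in the theorem of \cite{KKW} if and only if $(M_n)$ is quasi-analytic. In Sect.~\ref{sec:exact} we turn to individual states. We show, for example, that for a finite rank state of one mode with determinate position distribution, disjoint wave packets are the only source of non-uniqueness.

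\section{Preliminaries and notations}

\subsection{CCR and moment functionals}

Let $\HH=L^2(\Rl^N)$ and $(R_1,\dots,R_{2N})=(Q_1,\dots,Q_N,P_1,\dots,P_N)$. Scalar products are linear in the second argument. For $x$ in the phase space $X=\Rl^{2N}$ we define the \emph{quadrature} $R(x)=\sum_jx_jR_j$ and the Weyl operator $W(x)=e^{iR(x)}$. The symplectic form $\sigma$ is given by $[R(x),R(y)]=i\sigma(x,y)$. The \emph{Weyl algebra} $\WA$ is the $*$-algebra of polynomials in the $R_j$, acting on Schwartz functions. If $\tau_x$ is the automorphism of $\WA$ with $\tau_x(R(y))=R(y)+\sigma(x,y)$, then
\begin{equation}\label{weyl}
W(x)W(y)=e^{-i\sigma(x,y)/2}W(x+y),\qquad aW(x)=W(x)\tau_x(a)\quad(a\in\WA).
\end{equation}
We will use the quantum Bochner theorem \cite[Ch.~V]{Holevo}: if $\chi$ is continuous on $X$, $\chi(0)=1$, and all finite matrices
\begin{equation}\label{bochner}
\bigl(e^{i\sigma(z_j,z_k)/2}\chi(z_k-z_j)\bigr)_{j,k}
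\end{equation}
are positive semidefinite, then $\chi(z)=\tr(TW(z))$ for a unique density operator $T$.

A \emph{positive functional} is a linear functional $\omega$ on $\WA$ with $\omega(1)=1$ and $\omega(a^*a)\ge0$ for all $a$. A \emph{state} is a positive Schwartz operator $T$ of trace one. It defines the positive functional $\omega_T(a)=\tr(aT)$. We call $\omega$ \emph{representable} if $\omega=\omega_T$ for some state $T$, and we call $T$ \emph{determinate} if $\omega_{T'}=\omega_T$ implies $T'=T$.

For a positive functional $\omega$ and $x\neq0$ we put
\[
\ell_n(x)=\omega\bigl(R(x)^{2n}\bigr)^{1/2n},\qquad n\ge1 .
\]
By the Cauchy--Schwarz inequality this sequence is nondecreasing. It is strictly positive, since $\omega(R(x)^2)=0$ would imply $\omega([R(x),R(y)])=0$ for all $y$. We say that $x$ is a \emph{Carleman direction} if $\sum_n1/\ell_n(x)=\infty$.

\subsection{Purifications}

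Each density operator $T$ has a purification, i.e.\ a function $\Psi\in L^2(\Rl^N;\KK)$ with values in an auxiliary Hilbert space such that $T$ has the kernel $\langle\Psi(q'),\Psi(q)\rangle$. Suppose that the distribution of each $R_j$ in $T$ has finite moments of all orders. Then $\Psi$ is in the domain of all powers of each $Q_j$ and $P_j$, which means that it is a $\KK$-valued Schwartz function. Hence the kernel is a Schwartz function, and $T$ is a state \cite[Prop.~3.7]{KKW}. Thus a determinate state is unique among \emph{all} density operators with its moments. Conversely, every state has finite moments, and $\omega_T(a)=\langle\Psi,a\Psi\rangle$.

\subsection{Determinate measures and quasi-analytic functions}

A measure on $\Rl$ is \emph{determinate} if no other measure on $\Rl$ has the same moments. We need the following classical results. In (F3) and (F4), $(\beta_n)_{n\ge1}$ is positive and nondecreasing.
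\begin{itemize}
\item[(F1)] A measure $\mu$ is determinate if and only if there are polynomials $f$ with $f(i)=1$ and arbitrarily small norm in $L^2(\mu)$. In this case the polynomials are dense in $L^2(\mu)$ (M.~Riesz; see \cite{PS,Sch}).
\item[(F2)] If $\sum_n(\int\lambda^{2n}d\mu)^{-1/2n}=\infty$, then $\mu$ is determinate (Carleman; see \cite{Sch}).
\item[(F3)] Let $\sum1/\beta_n=\infty$, and let $f$ be smooth on an interval with $|f^{(n)}|\le(K\beta_n)^n$ for $n\ge1$. If the Taylor series of $f$ vanishes at one point, then $f=0$ (Denjoy--Carleman; \cite[Thm.~1.3.8]{Hor}).
\item[(F4)] Let $\sum1/\beta_n<\infty$ and $\delta>0$. There are a constant $K$ and a nonnegative $u\in C_c^\infty(-\delta,\delta)$ with $\int u=1$ and $|u^{(n)}|\le(K\beta_n)^n$ for $n\geq 1$ \cite[Thm.~1.3.5]{Hor}.
\item[(F5)] A symmetric operator $B$ on a dense invariant domain is essentially selfadjoint if $\sum_n\|B^n\varphi\|^{-1/n}=\infty$ for every $\varphi$ in that domain \cite{Nussbaum}.
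\end{itemize}

\section{Uniqueness}\label{sec:uniq}

We call $y\in X$ a \emph{determinate direction} for a state $T$ if the distribution of $R(y)$ in $T$ is determinate. By (F2) every Carleman direction has this property. Petersen's argument approximates a product of functions by polynomials, one factor at a time. Although our factors do not commute, the same idea works if we carry an arbitrary element of $\WA$ along.

\begin{prop}\label{propagate}
Let $T,T'$ be states with $\omega_T=\omega_{T'}$, and let $\Psi,\Psi'$ be purifications. If $x$ is in the linear span of the determinate directions for $T$, then
\begin{equation}\label{flat}
\langle\Psi,W(x)a\Psi\rangle=\langle\Psi',W(x)a\Psi'\rangle\qquad\text{for all }a\in\WA .
\end{equation}
\end{prop}
\begin{proof}
For $x=0$ this is the assumption. Suppose that \eqref{flat} holds for $x$, and let $y$ be a determinate direction. The distributions of $R(y)$ in $T$ and $T'$ have the same moments, so they are the same measure $\mu$. For a polynomial $f$ we have $f(R(y))W(x)a=W(x)\tau_x(f(R(y)))a$, and therefore
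\[
\langle f(R(y))^*\Psi,W(x)a\Psi\rangle=\langle f(R(y))^*\Psi',W(x)a\Psi'\rangle .
\]
Fix $t\in\Rl$. By (F1) there are polynomials $f_n$ converging to $e^{it\lambda}$ in $L^2(\mu)$. By the spectral theorem $f_n(R(y))^*\Psi\to W(ty)^*\Psi$ in norm, and likewise for $\Psi'$. Hence \eqref{flat} holds with $W(ty)W(x)$ in place of $W(x)$, and so it holds for $x+ty$. The claim follows by induction.
\end{proof}

\begin{thm}\label{petersen}
If the determinate directions for a state $T$ span $X$, then $T$ is determinate. In particular, this is the case if each of $Q_1,\dots,Q_N,P_1,\dots,P_N$ has a determinate distribution.
\end{thm}
\begin{proof}
Taking $a=1$ in \eqref{flat} gives $\tr(TW(x))=\tr(T'W(x))$ for all $x$, so $T=T'$.
\end{proof}

An analytic state has $\ell_n=O(n)$ in each coordinate direction, so the theorem contains that of \cite{KKW}.

\begin{remark}\label{fast}\rm
The hypothesis of Thm.~\ref{petersen} allows arbitrarily fast growth. Let $N=1$, and let $\gamma_b$ be the position distribution of the vacuum shifted by $b$. A mixture of shifted vacua has a Gaussian momentum distribution, and its position distribution is proportional to $\mu=\sum_k\epsilon_k\gamma_{b_k}$. Start with $\epsilon_0=1$ and $b_0=d_0=0$. In step $k\ge1$, use (F1) and (F2) to find a polynomial $g_k$ with $g_k(i)=1$ and $\sum_{j<k}\epsilon_j\int|g_k|^2d\gamma_{b_j}<1/k$, and put
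\[
f_k(\lambda)=g_k(\lambda)\Bigl(\frac{\lambda-b_k}{i-b_k}\Bigr)^{\deg g_k+d_{k-1}+1},\qquad d_k=\deg f_k,\qquad\epsilon_k=b_k^{-2d_{k-1}-1}.
\]
Note that $d_k$ does not depend on $b_k$. As $b_k\to\infty$ we have $f_k\to g_k$ coefficientwise, $\int|f_k|^2d\gamma_{b_k}\to0$, and $\epsilon_k\int|f_j|^2d\gamma_{b_k}\to0$ for $1\le j<k$. So if each $b_k$ is chosen large enough, $\mu$ has finite moments and $\int|f_k|^2d\mu<2/k$ for all $k$. By (F1), $\mu$ is determinate. On the other hand $\int\lambda^{2n}d\mu\ge b_k^n$ for $2d_{k-1}<n\le2d_k$, which can be made to exceed any given sequence.
\end{remark}

\section{Existence}\label{sec:exist}

In this section $\omega$ is a positive functional with $d=2N-1$ linearly independent Carleman directions $e_1,\dots,e_d$. Let $L$ be their span, and fix $e\in X\setminus L$. We work in the GNS representation of $\omega$, with Hilbert space $\GG$, cyclic vector $\Omega$ and dense domain $D=\WA\Omega$, and we write $B_j=R(e_j)$ and $Y=R(e)$. The construction of a state has two steps.
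\begin{itemize}
\item \textbf{Integration.} In Subsect.~\ref{sec:integrate} we build Weyl operators on $\GG$ for the points of $L$, using quasi-analyticity in the manner of \cite{Nussbaum}.
\item \textbf{Dilation.} The operator $Y$ need not be essentially selfadjoint, and its extensions need not respect the Weyl relations; this difficulty was studied in \cite{JM,SchH}. In Subsect.~\ref{sec:dilate} we avoid it by averaging an arbitrary extension over $L$.
\end{itemize}

\subsection{The Carleman directions}\label{sec:integrate}

\begin{lem}\label{qa}
For each $\varphi\in D$ and each $j$ there is a $K$ such that $\|B_j^n\varphi\|\le(K\ell_{2n}(e_j))^n$ for $n\ge1$. Each $B_j$ is essentially selfadjoint on $D$.
\end{lem}
\begin{proof}
Drop the index $j$, and let $\varphi=a\Omega$ with $a$ of degree $r$. Since $B$ is linear, $\ad_B^k(a)=0$ for $k>r$. Hence
\[
\|B^n\varphi\|^2=\langle a\Omega,B^{2n}a\Omega\rangle=\sum_{k\le\min(r,2n)}\binom{2n}{k}\bigl\langle\ad_B^k(a)^*a\Omega,\,B^{2n-k}\Omega\bigr\rangle .
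\]
As $\|B^{2n-k}\Omega\|\le\ell_{2n}^{2n-k}\le\ell_1^{-k}\ell_{2n}^{2n}$, the sum is at most $C4^n\ell_{2n}^{2n}$, with $C$ independent of $n$. By monotonicity $\sum1/\ell_{2n}=\infty$, so (F5) applies.
\end{proof}

We put $U_j(t)=\exp(it\overline{B_j})$. Guided by \eqref{weyl}, we say that a bounded operator $V$ on $\GG$ \emph{has shift $x$} if
\begin{equation}\label{shift}
\langle a^*\varphi,V\psi\rangle=\langle\varphi,V\tau_x(a)\psi\rangle\qquad\text{for all }a\in\WA,\ \varphi,\psi\in D .
\end{equation}

\begin{lem}\label{weylL}
There are unitaries $V(x)$, $x\in L$, such that $V(te_j)=U_j(t)$, $V(x)$ has shift $x$, and
\[
V(x)V(y)=e^{-i\sigma(x,y)/2}V(x+y).
\]
For $\psi\in D$ the map $x\mapsto V(x)\psi$ is smooth.
\end{lem}
\begin{proof}
We first show that if $V$ has shift $x$, then $U_j(t)V$ has shift $x+te_j$. Consider
\[
f(t)=\langle U_j(-t)a^*\varphi,V\psi\rangle-\langle U_j(-t)\varphi,V\tau_x(\tau_{te_j}(a))\psi\rangle .
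\]
Here $\tau_{te_j}(a)$ is a polynomial in $t$ with coefficients in $\WA$. So $f$ is smooth, and Lemma~\ref{qa} gives $|f^{(n)}|\le(K\ell_{2n}(e_j))^n$ on each compact interval. By \eqref{shift} the Taylor series of $f$ at $0$ is
\[
\bigl\langle\varphi,V\tau_x\bigl(a\,e^{itB_j}-e^{itB_j}\tau_{te_j}(a)\bigr)\psi\bigr\rangle ,
\]
with the exponentials read as formal power series over $\WA$. It vanishes, because $a\mapsto e^{-itB_j}ae^{itB_j}$ and $\tau_{te_j}$ are homomorphisms which agree on the generators. By (F3), $f=0$, which is the claim.

The identity has shift $0$, so $U_j(t)$ has shift $te_j$. Taking $a=B_k$ in \eqref{shift}, and using $B_k^*=\overline{B_k}$, we see that $U_j(t)^*\overline{B_k}U_j(t)$ extends $B_k+t\sigma(e_j,e_k)$. It is therefore the closure of this operator, and
\[
U_j(t)^*U_k(s)U_j(t)=e^{ist\sigma(e_j,e_k)}U_k(s).
\]
These are also the relations between the $W(te_j)$. For $x=\sum t_je_j$ write $W(x)=c(x)W(t_1e_1)\cdots W(t_de_d)$ with a phase $c(x)$, and define $V(x)=c(x)U_1(t_1)\cdots U_d(t_d)$. These operators are strongly continuous in $x$ and satisfy the Weyl relations, and $V(x)$ has shift $x$ by the first paragraph. Finally, the derivative of $V(x)\psi$ along $e_j$ is $iV(x)(B_j+\sigma(x,e_j)/2)\psi$. Iterating this formula proves smoothness.
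\end{proof}

\subsection{The remaining direction}\label{sec:dilate}

The next lemma provides a substitute for the unitary group generated by $Y$.

\begin{lem}\label{dilation}
There are contractions $S(s)$ on $\GG$, $s\in\Rl$, with $S(0)=1$ and the following properties.
\begin{itemize}
\item[(a)] $\sum_{j,k}\langle\xi_j,S(s_k-s_j)\xi_k\rangle\ge0$ for all finite families $s_j\in\Rl$, $\xi_j\in\GG$.
\item[(b)] $\|S(s+h)\psi-S(s)\psi-ihS(s)Y\psi\|\le\frac12h^2\|Y^2\psi\|$ for $\psi\in D$.
\item[(c)] $V(x)^*S(s)V(x)=e^{is\sigma(x,e)}S(s)$ for $x\in L$.
\end{itemize}
\end{lem}
\begin{proof}
Let $\widetilde D$ be the span of the vectors $V(x)\psi$ with $x\in L$ and $\psi\in D$. By \eqref{shift} it lies in the domain of the adjoint of $Y$. The restriction $\widetilde Y$ of this adjoint to $\widetilde D$ satisfies
\begin{equation}\label{Ytilde}
\widetilde YV(x)\psi=V(x)(Y+\sigma(x,e))\psi .
\end{equation}
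The operator $V(x)^*V(y)$ has shift $y-x$. Hence for $\varphi,\psi\in D$,
\[
\langle\widetilde YV(x)\varphi,V(y)\psi\rangle=\langle\varphi,V(x)^*V(y)(Y+\sigma(y,e))\psi\rangle=\langle V(x)\varphi,\widetilde YV(y)\psi\rangle .
\]
So $\widetilde Y$ is symmetric. The operator $\widetilde Y\oplus(-\widetilde Y)$ has equal deficiency indices, and thus a selfadjoint extension $\widehat Y$ on $\GG\oplus\GG$. Let $J$ be the embedding of $\GG$ as the first summand, and put
\[
S_x(s)=V(x)^*J^*e^{is(\widehat Y-\sigma(x,e))}JV(x),\qquad x\in L .
\]
Each $S_x$ is contractive, equals $1$ at $s=0$, and satisfies (a). It satisfies (b) by Taylor's formula, because $(\widehat Y-\sigma(x,e))JV(x)\psi=JV(x)Y\psi$ by \eqref{Ytilde}. Moreover,
\[
V(y)^*S_x(s)V(y)=e^{is\sigma(y,e)}S_{x+y}(s).
\]
The abelian group $L$ has an invariant mean $\mathfrak m$, i.e.\ a positive, normalised, translation invariant functional on all bounded functions on $L$. Define $\langle\xi,S(s)\eta\rangle=\mathfrak m\bigl(x\mapsto\langle\xi,S_x(s)\eta\rangle\bigr)$. Contractivity, (a) and (b) hold uniformly in $x$, so they pass to the mean. Invariance of $\mathfrak m$ gives (c).
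\end{proof}

\begin{thm}\label{existence}
A positive functional on $\WA$ with $2N-1$ linearly independent Carleman directions is representable. In particular, for $N=1$ a single Carleman direction suffices.
\end{thm}
\begin{proof}
For $z=x+se$ with $x\in L$ we have $W(z)=e^{is\sigma(x,e)/2}W(x)W(se)$. Accordingly we define
\[
\chi(z)=e^{is\sigma(x,e)/2}\langle V(-x)\Omega,S(s)\Omega\rangle .
\]
By Lemma~\ref{dilation}(b), $S(s)\Omega$ is smooth in $s$, with $n$th derivative $S(s)(iY)^n\Omega$. Together with Lemma~\ref{weylL} this shows that $\chi$ is smooth, and clearly $\chi(0)=1$. For $z_j=x_j+s_je$ put $\xi_j=e^{-is_j\sigma(x_j,e)/2}V(x_j)\Omega$. Lemma~\ref{dilation}(c) and the Weyl relations on $L$ give
\[
\langle\xi_j,S(s_k-s_j)\xi_k\rangle=e^{i\sigma(z_j,z_k)/2}\chi(z_k-z_j).
\]
By Lemma~\ref{dilation}(a) the matrices \eqref{bochner} are positive semidefinite. So $\chi(z)=\tr(TW(z))$ for a density operator $T$. The distribution of each $R_j$ in $T$ has a smooth characteristic function, and hence finite moments. Thus $T$ is a state. By construction,
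\[
\tr\bigl(TW(t_1e_1)\cdots W(t_de_d)W(se)\bigr)=\langle\Omega,U_1(t_1)\cdots U_d(t_d)S(s)\Omega\rangle .
\]
We differentiate at zero successively in $t_1,\dots,t_d$ and $s$, each time moving the resulting power of $B_j$ to the left hand vector, which stays in $D$. This shows that $\omega_T$ and $\omega$ agree on the monomials $B_1^{n_1}\cdots B_d^{n_d}Y^n$. These span $\WA$.
\end{proof}

\section{Growth classes}\label{sec:growth}

We now show that Thms.~\ref{petersen} and \ref{existence} leave no room for improvement as far as growth bounds are concerned.

\begin{defn}
For a sequence $M=(M_n)_{n\ge1}$ of positive numbers put $\beta_n=\inf_{k\ge n}M_k^{1/k}$. We call $M$ \emph{quasi-analytic} if $\sum_n1/\beta_n=\infty$. Given $2N$ positive sequences $M^1,\dots,M^{2N}$, the \emph{growth class} $\CC$ consists of the positive functionals $\omega$ for which there is a $K$ with
\[
\omega(R_j^{2n})^{1/2}\le K^nM^j_n\qquad\text{for all }j\text{ and }n\ge1 .
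\]
We say that a state $T$ is in $\CC$ if $\omega_T\in\CC$.
\end{defn}

Since $\ell_n$ is nondecreasing, the defining bound is equivalent to
\begin{equation}\label{classbound}
\omega(R_j^{2n})^{1/2n}\le K\beta^j_n .
\end{equation}
In particular, $\beta^j_1>0$ if $\CC$ is not empty, and the $j$th coordinate direction is a Carleman direction for all $\omega\in\CC$ if $M^j$ is quasi-analytic. Below we freely renumber the modes, and replace a pair $(Q_k,P_k)$ by $(P_k,-Q_k)$. Both changes are implemented by unitaries on $\HH$.

\subsection{Indeterminate states}

The two-packet example of \cite{APP} can be produced inside any given state by cutting a narrow gap.

\begin{prop}\label{gap}
If one of the $M^j$ is not quasi-analytic, then every state in $\CC$ is a trace norm limit of indeterminate states in $\CC$.
\end{prop}
\begin{proof}
We may assume that the sequence in question belongs to $P_1$, and we write $\beta_n$ for $\beta_n^j$. Let $\Psi$ be a purification of a state in $\CC$. By continuity there are points $q,q'$ and a number $c$ with $q_1<c<q_1'$ and $\langle\Psi(q'),\Psi(q)\rangle\ne0$. With $u$ from (F4), put
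\[
f=1-1_{[c-2\delta,c+2\delta]}*u,\qquad g(t)=\operatorname{sign}(t-c)f(t).
\]
Then $0\le f\le1$, $f(t)=0$ for $|t-c|\le\delta$, $f(t)=1$ for $|t-c|\ge3\delta$, and $|f^{(n)}|\le(K\beta_n)^n$ for some $K$. The vectors $f(Q_1)\Psi$ and $g(Q_1)\Psi$ have the same moments, because differential operators are local. For small $\delta$ the associated kernels are nonzero and of opposite sign at $(q,q')$. So after normalisation we have two different states with the same moments. Also $f(Q_1)\Psi\to\Psi$ in $L^2$ as $\delta\to0$, which gives convergence in trace norm.

It remains to check \eqref{classbound}. For a product $R^A$ of canonical operators, Leibniz' rule reads
\begin{equation}\label{leibniz}
R^Af(Q_1)=\sum_{I}(-i)^{|I|}f^{(|I|)}(Q_1)R^{A\setminus I},
\end{equation}
where $I$ runs over the sets of factors of $R^A$ that are equal to $P_1$. Hence $\|R_l^nf(Q_1)\Psi\|\le\|R_l^n\Psi\|$ for $R_l\ne P_1$. Since $\beta_n$ is nondecreasing, we also get $\|P_1^nf(Q_1)\Psi\|\le(2K\beta_n)^n$ for a suitable $K$.
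\end{proof}

\subsection{Positive functionals without a density operator}

For the second counterexample we use Nelson's representations on a branched cover of the plane \cite{Nelson}, which are related to the Aharonov--Bohm effect \cite{Reeh}. In the one-mode case the positive element below is the one of Friedrich and Schm\"udgen \cite{FS}.

\begin{prop}\label{cover}
If $\CC$ is not empty and two of the $M^j$ are not quasi-analytic, then $\CC$ contains a functional which is not representable.
\end{prop}
\begin{proof}
Let $\Sigma$ be the connected double cover of the punctured plane, with local coordinate $z=s+it=re^{i\theta}$ and the lifted Lebesgue measure. In each of two cases we represent the relevant modes on $C_c^\infty(\Sigma)\subset L^2(\Sigma)$. We then find $\Lambda\in\WA$ which has integer spectrum on $\HH$, and $\varphi\in C_c^\infty(\Sigma)$ with
\begin{equation}\label{negative}
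\langle\varphi,\Lambda(\Lambda-1)\varphi\rangle<0 .
\end{equation}

\emph{Case 1: the two sequences belong to different modes.} We may assume that they belong to $P_1$ and $P_2$. Put $Q_1=s$, $Q_2=t$, $P_1=-i\partial_s$ and $P_2=-i\partial_t$. Let $\Lambda=Q_1P_2-Q_2P_1$, which acts as $-i\partial_\theta$. For $\varphi=h(r)e^{i\theta/2}$ with $0\ne h\in C_c^\infty(0,\infty)$ we have $\Lambda\varphi=\varphi/2$, so \eqref{negative} holds.

\emph{Case 2: they belong to the same mode, say to $Q_1$ and $P_1$.} Put
\[
Q_1=\frac{s+i\partial_t}{\sqrt2},\qquad P_1=\frac{t-i\partial_s}{\sqrt2},\qquad\Lambda=A_1^*A_1-1,
\]
where $A_1=(Q_1+iP_1)/\sqrt2$. Then $A_1=z/2+\partial_{\bar z}$ and $A_1^*=\bar z/2-\partial_z$, so the function $\varphi_0=\bar z^{3/2}e^{-|z|^2/2}$ satisfies $\Lambda\varphi_0=\varphi_0/2$. Cut it off smoothly at the radii $\epsilon$ and $1/\epsilon$, obtaining $\varphi_\epsilon\in C_c^\infty(\Sigma)$. Near the origin the derivatives of $\varphi_\epsilon-\varphi_0$ up to second order are $O(r^{-1/2})$, uniformly in $\epsilon$, and are supported in $r\le2\epsilon$. At infinity we have Gaussian decay. Hence $\varphi_\epsilon\to\varphi_0$ and $\Lambda\varphi_\epsilon\to\varphi_0/2$ in $L^2(\Sigma)$. Thus $\langle\Lambda\varphi_\epsilon,(\Lambda-1)\varphi_\epsilon\rangle\to-\|\varphi_0\|^2/4$, and \eqref{negative} holds for small $\epsilon$.

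In both cases one of the two sequences belongs to the operator containing $\partial_s$, and the other to the operator containing $\partial_t$. Denote their regularisations by $\beta_n$ and $\beta'_n$, and choose corresponding functions $u,v$ by (F4). If $\delta$ is small compared with the distance of the support of $\varphi$ from the origin, the convolution $\varphi_\delta$ of $\varphi$ with $u(s)v(t)$ is defined in local charts. As $\delta\to0$ it converges to $\varphi$ in $C_c^\infty(\Sigma)$. Fix $\delta$ so that \eqref{negative} holds for $\varphi_\delta$. Putting the derivatives on $u$ and $v$, we get
\[
\|\partial_s^n\varphi_\delta\|\le(K\beta_n)^n,\qquad\|\partial_t^n\varphi_\delta\|\le(K\beta'_n)^n .
\]
The coordinates are bounded on the support, $s$ commutes with $\partial_t$, and $t$ commutes with $\partial_s$. By the binomial formula, the normalised vector functional of $\varphi_\delta$ satisfies \eqref{classbound} for the modes involved.

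Take its tensor product with the restriction of any element of $\CC$ to the remaining modes. This is an element $\omega\in\CC$ with $\omega(\Lambda(\Lambda-1))<0$. But on $\HH$ the operator $\Lambda$ is an angular momentum or a shifted number operator, so $\omega_T(\Lambda(\Lambda-1))\ge0$ for every state $T$.
\end{proof}

\subsection{The classification}

\begin{thm}\label{classification}
Let $M^1,\dots,M^{2N}$ be arbitrary positive sequences whose growth class $\CC$ is not empty, and let $\nu$ be the number of them which are not quasi-analytic.
\begin{itemize}
\item[(a)] Every functional in $\CC$ is representable if and only if $\nu\le1$.
\item[(b)] $\CC$ contains states, and all of them are determinate if and only if $\nu=0$. If $\nu\ge1$, the indeterminate states in $\CC$ are trace norm dense among the states in $\CC$.
\end{itemize}
\end{thm}
\begin{proof}
Part (a) follows from \eqref{classbound}, Thm.~\ref{existence} and Prop.~\ref{cover}.

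For (b) we first find a state in $\CC$, as a product over the modes. If at least one of the two sequences of a mode is quasi-analytic, apply Thm.~\ref{existence} to the restriction of an element of $\CC$ to this mode. Otherwise take as wave function a multiple of the function $u$ of (F4), for the sequence belonging to the momentum. The remaining claims follow from (F2), Thm.~\ref{petersen} and Prop.~\ref{gap}.
\end{proof}

The first consequence is the optimal form of the theorem of \cite{KKW}.

\begin{cor}\label{optimal}
Let $M$ be a positive sequence. The statement ``any two states which satisfy \eqref{wordbound} for some $C,K$ and have the same moments coincide'' is true if and only if $M$ is quasi-analytic. For instance, it is true for $M_n=(n\log^s(n+1))^n$ if and only if $s\le1$.
\end{cor}
\begin{proof}
The bound \eqref{wordbound} implies \eqref{classbound}, so quasi-analyticity is sufficient. If $M$ is not quasi-analytic, then $n/\beta_n\le\sum_k1/\beta_k<\infty$. Hence the vacuum $\Psi$ satisfies $\|R^A\Psi\|\le(K\sqrt n)^n\le(K'\beta_n)^n$ for all products of $n$ factors. By \eqref{leibniz}, the vectors $f(Q_1)\Psi$ and $g(Q_1)\Psi$ in the proof of Prop.~\ref{gap} satisfy the same bound with a larger constant. Since $\beta_n^n\le M_n$, both states satisfy \eqref{wordbound}.
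\end{proof}

The second consequence is that Carleman's condition characterises a stable form of determinacy.

\begin{cor}
For a state $T$ the following are equivalent:
\begin{itemize}
\item[(i)] All $2N$ coordinate directions are Carleman directions.
\item[(ii)] There is a trace norm neighbourhood of $T$ in which every state $T'$ satisfying $\omega_{T'}(R_j^{2n})\le K^n\omega_T(R_j^{2n})$, for some $K$ and all $j,n$, is determinate.
\end{itemize}
\end{cor}
\begin{proof}
Apply Thm.~\ref{classification}(b) with $M^j_n=\omega_T(R_j^{2n})^{1/2}$.
\end{proof}

\section{Application: Exact criteria for individual states}\label{sec:exact}

A particular state can be determinate even though Thm.~\ref{petersen} does not apply to it. In this section we decide the question for three classes of states. For the first two we assume that the position distributions are determinate, and we assume nothing about the momenta. In this situation the moments carry precisely the local information on the purification.

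\begin{lem}\label{jets}
Let $T$ be a state in which $Q_1,\dots,Q_N$ have determinate distributions, let $T'$ be another state, and let $\Psi,\Psi'$ be purifications. Then $\omega_T=\omega_{T'}$ if and only if
\begin{equation}\label{gram}
\langle\partial^\alpha\Psi(q),\partial^\beta\Psi(q)\rangle=\langle\partial^\alpha\Psi'(q),\partial^\beta\Psi'(q)\rangle\qquad\text{for all }\alpha,\beta,q .
\end{equation}
\end{lem}
\begin{proof}
Multiplying \eqref{gram} by polynomials in $q$ and integrating gives equality of the moments. Conversely, Prop.~\ref{propagate} and \eqref{weyl} show that $P^\alpha e^{ik\cdot Q}P^\beta$ has the same expectation in both states for each $k\in\Rl^N$. So the two sides of \eqref{gram} have the same Fourier transform.
\end{proof}

We say that a function is \emph{flat} at a point if it vanishes there together with all its derivatives.

\subsection{Pure states}

\begin{thm}\label{pure}
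Let $T=\ketbra\psi\psi$ be a state in which $Q_1,\dots,Q_N$ have determinate distributions. Let $O$ be the open set where $\psi$ is not flat, let $O_j$ be its connected components, and put $\psi_j=1_{O_j}\psi$. The states with the same moments as $T$ are exactly
\[
T'=\sum_{j,k}C_{jk}\ketbra{\psi_j}{\psi_k},
\]
where $C$ is a positive semidefinite matrix with unit diagonal. In particular, $T$ is determinate if and only if $O$ is connected.
\end{thm}
\begin{proof}
Suppose that $T'$ has the same moments. By \eqref{gram}, $\Psi'$ vanishes outside $O$, and $\partial^\beta\psi\,\partial^\alpha\Psi'-\partial^\alpha\psi\,\partial^\beta\Psi'$ has norm zero everywhere. So for $q\in O$ there is a unique unit vector $u(q)$ with $\partial^\alpha\Psi'(q)=\partial^\alpha\psi(q)u(q)$ for all $\alpha$. Locally $u=\partial^\alpha\Psi'/\partial^\alpha\psi$ for some $\alpha$, so $u$ is smooth. Differentiating the defining relation gives $\partial^\alpha\psi\,\partial_lu=0$ for all $\alpha$ and $l$. Hence $u$ is a constant $u_j$ on each $O_j$, and $T'$ has the stated form with $C_{jk}=\langle u_k,u_j\rangle$.

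Conversely, write $C$ as the Gram matrix of unit vectors $u_j$, and put $\Psi'=\sum_j\psi_ju_j$. By Taylor's formula each $\partial^\alpha\psi$ is $O(|q-q_0|^2)$ near any point $q_0\notin O$. By induction on $\alpha$ it follows that $\Psi'$ is smooth, with $\partial^\alpha\Psi'=\sum_j1_{O_j}\partial^\alpha\psi\,u_j$. So $\Psi'$ is a Schwartz function satisfying \eqref{gram}. Finally, different matrices $C$ give different states, since the $\psi_j$ are nonzero and orthogonal.
\end{proof}

\begin{remark}\rm
The converse of Thm.~\ref{petersen} is false. Let $N=1$, and let $\psi$ be a smooth unit vector which is positive on $(0,1)$ and zero elsewhere. It is determinate by Thm.~\ref{pure}. Its Fourier transform is nonzero almost everywhere, while its derivatives do not span a dense subspace of $L^2(\Rl)$. Hence the polynomials are not dense in $L^2$ of the momentum distribution, which is therefore indeterminate by (F1).
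\end{remark}

\subsection{States of finite rank}

For one mode, two independent determinate directions imply determinacy. If there is one, we can rotate the phase space so that it corresponds to $Q$. For states of finite rank we then have a complete answer.

\begin{thm}\label{finiterank}
Let $N=1$, and let $T$ be a state of finite rank with determinate position distribution. Then $T$ is indeterminate if and only if $\ran T$ contains a function which is flat at some point $y$ and vanishes identically on neither side of $y$.
\end{thm}
\begin{proof}
If $\varphi$ is such a function, then $\varphi'(q)=\operatorname{sign}(q-y)\varphi(q)$ is a Schwartz function with the same moments, and it is not a multiple of $\varphi$. For small $\epsilon>0$ we have $T\ge\epsilon\ketbra\varphi\varphi$. So $T-\epsilon\ketbra\varphi\varphi+\epsilon\ketbra{\varphi'}{\varphi'}$ is another state with the moments of $T$.

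Now suppose that there is no such function. Choose a purification $\Psi$ with $\dim\KK$ equal to the rank of $T$, so that $\ran T$ consists of the functions $\langle k,\Psi(\cdot)\rangle$ with $k\in\KK$. Put
\[
J_y=\SP\{\Psi^{(n)}(y)\mid n\ge0\}.
\]
The function $\langle k,\Psi(\cdot)\rangle$ is flat at $y$ if and only if $k\perp J_y$. By assumption each such $k$ is orthogonal to all $J_q$ with $q\le y$, or to all $J_q$ with $q\ge y$. A vector space is not the union of two proper subspaces, so for each $y$,
\begin{equation}\label{alternative}
J_q\subset J_y\ \text{ for all }q\le y,\qquad\text{or}\qquad J_q\subset J_y\ \text{ for all }q\ge y .
\end{equation}
Let $\Psi'$ be a purification of a state with the same moments. By Lemma~\ref{jets} there are isometries $V_y$ on $J_y$ with $V_y\Psi^{(n)}(y)=\Psi'^{(n)}(y)$ for all $n$.

\emph{Step 1.} If $\dim J_q\le\dim J_y$ for $q$ in an interval $[y,y+\delta)$, then $J_q=J_y$ and $V_q=V_y$ on a possibly smaller interval of this form. For $J_y=\{0\}$ this is trivial. Otherwise choose a row $F$ of derivatives of $\Psi$ such that $F(y)$ is a basis of $J_y$. For nearby $q>y$ the row $F(q)$ is still independent, and hence a basis of $J_q$. Thus $dF/dq=FG$ with a continuous matrix function $G$. Applying $V_q$, we see that the corresponding row $\widetilde F$ of derivatives of $\Psi'$ solves the same equation. So $F(q)=F(y)\Phi(q)$ and $\widetilde F(q)=\widetilde F(y)\Phi(q)$ with the same invertible matrix $\Phi(q)$, which proves the claim.

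\emph{Step 2.} If $\dim J_c$ is maximal, then $J_c$ contains every $J_q$. By symmetry it is enough to consider $q\ge c$. Let $b$ be the supremum of those $y\ge c$ for which $J_q\subset J_c$ on $[c,y]$, and suppose that $b<\infty$. By continuity $J_b\subset J_c$. If $J_b=J_c$, then Step 1 contradicts the choice of $b$. Otherwise the first alternative in \eqref{alternative} fails at $b$. Then $J_q\subset J_b\subset J_c$ for all $q\ge b$, which is again a contradiction.

\emph{Step 3.} For $y\ge c$ the second alternative in \eqref{alternative} holds. Indeed, the first one implies $J_y\supset J_c$, and then $J_y$ contains every $J_q$. So Step 1 applies at each $y\ge c$. The set of $y\ge c$ with $V_c\Psi^{(n)}(y)=\Psi'^{(n)}(y)$ for all $n$ is closed and contains $c$. By Step 1 it contains an interval $[y,y+\delta)$ with each of its points $y$. It is therefore all of $[c,\infty)$. The same argument applies on $(-\infty,c]$. Hence $\Psi'=V_c\Psi$, and the two states have the same kernel.
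\end{proof}

\begin{remark}\rm
The assumption on the rank cannot be dropped. Let $\mu$ be an indeterminate probability measure for which the polynomials are dense in $L^2(\mu)$, i.e.\ a Nevanlinna extremal measure \cite{Sch}. Let $T$ be the $\mu$-mixture of the vectors $e^{ipq}h_0(q)$, where $h_0$ is the vacuum. Its position distribution is Gaussian, and replacing $\mu$ by another measure with the same moments shows that $T$ is indeterminate. The functions in $\ran T$ have the form $h_0(q)\int e^{ipq}k(p)\mu(dp)$ with $k\in L^2(\mu)$. By the density of the polynomials, such a function is nowhere flat unless $k=0$.
\end{remark}

\subsection{Number statistics}

Finally we find the weakest condition on the number distribution which forces determinacy. This decides in particular the case of states that are diagonal in the number basis $|\alpha\rangle$, $\alpha\in\Nl_0^N$. The argument is analogous to the treatment of rotation invariant measures in \cite{BT}.

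Let $A_j$ be the annihilation operators, and $\hat n=(A_1^*A_1,\dots,A_N^*A_N)$. For $m\in\mathbb Z^N$ let $A^{[m]}$ be the product of the $A_j^{m_j}$ for $m_j\ge0$ and the $(A_j^*)^{-m_j}$ for $m_j<0$. If both $\alpha$ and $\alpha+m$ are in $\Nl_0^N$, then $A^{[m]}|\alpha+m\rangle=w_m(\alpha)|\alpha\rangle$ with $w_m(\alpha)>0$. The elements $f(\hat n)A^{[m]}$, with $f$ a polynomial, span $\WA$. Summing over the same $\alpha$, we have
\begin{equation}\label{fock}
\tr\bigl(f(\hat n)A^{[m]}T\bigr)=\sum_\alpha f(\alpha)w_m(\alpha)\langle\alpha+m|T|\alpha\rangle .
\end{equation}

\begin{prop}
Let $p$ be a probability distribution on $\Nl_0^N$ with finite moments, and let $\mu_m$ be the measure with masses $w_m(\alpha)\sqrt{p_\alpha p_{\alpha+m}}$. The following are equivalent:
\begin{itemize}
\item[(i)] Every state with $\langle\alpha|T|\alpha\rangle=p_\alpha$ for all $\alpha$ is determinate.
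\item[(ii)] The state $T_p=\sum_\alpha p_\alpha\ketbra\alpha\alpha$ is determinate.
\item[(iii)] No other measure on $\Nl_0^N$ has the moments of $p$, and the polynomials are dense in $L^1(\mu_m)$ for every $m\ne0$.
\end{itemize}
\end{prop}
\begin{proof}
Clearly (i) implies (ii), and (ii) implies the first condition in (iii). If the second condition fails for some $m$, there is a nonzero $h\in L^\infty(\mu_m)$ with $|h|\le1/2$ which annihilates the polynomials. Put
\[
E=\sum_\alpha h_\alpha\sqrt{p_\alpha p_{\alpha+m}}\,\ketbra{\alpha+m}{\alpha}.
\]
By \eqref{fock} all moments of $E$ vanish, and hence so do those of $E^*$. The Cauchy--Schwarz inequality gives $|\langle\xi,E\xi\rangle|\le\frac12\langle\xi,T_p\xi\rangle$. So $T_p+E+E^*$ is a different state with the moments of $T_p$. Thus (ii) implies (iii).

Assume (iii), let $T$ be as in (i), and let $\omega_{T'}=\omega_T$. By \eqref{fock} with $m=0$, the state $T'$ also has the diagonal $p$. By positivity, $\langle\alpha+m|(T-T')|\alpha\rangle=h_\alpha\sqrt{p_\alpha p_{\alpha+m}}$ with $|h|\le2$. By \eqref{fock}, $h$ annihilates the polynomials in $L^1(\mu_m)$, so it vanishes $\mu_m$-almost everywhere. Hence $T=T'$.
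\end{proof}

\section{Conclusions}

We have settled the operator moment problem for growth bounds on the canonical operators. The outcome depends only on how many of the $2N$ bounds fail to be quasi-analytic. If none does, every positive functional comes from exactly one Schwartz operator. If one does, existence survives but uniqueness is lost. If two or more do, both are lost. Beyond growth bounds, uniqueness follows from the determinacy of $2N$ one-dimensional distributions.

Two questions are not answered here. We have no explicit necessary and sufficient condition for the determinacy of an arbitrary individual state, outside the classes of Sect.~\ref{sec:exact}; the corresponding classical question in several variables is also not well understood \cite{PS}. And we do not know whether Carleman's condition in Thm.~\ref{existence} can be replaced by determinacy of the marginal moment sequences.

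\begin{thebibliography}{99}

\bibitem{APP} Y.~Aharonov, H.~Pendleton, A.~Petersen, Modular variables in quantum theory, Int. J. Theor. Phys. 2 (1969), 213--230.

\bibitem{Avagyan} A.~Avagyan, Quantum state characterization using measurement configurations inspired by homodyne detection, arXiv:2305.19397.

\bibitem{AKG} A.~Avagyan, E.~Knill, S.~Glancy, Analysis of a homodyne-like measurement scheme using photon counters and weak local oscillator, arXiv:2611.23968.

\bibitem{BT} C.~Berg, M.~Thill, Rotation invariant moment problems, Acta Math. 167 (1991), 207--227.

\bibitem{Eskin} G.~I.~Eskin, A sufficient condition for the solvability of a multidimensional problem of moments, Dokl. Akad. Nauk SSSR 133 (1960), 540--543.

\bibitem{FS} J.~Friedrich, K.~Schm\"udgen, $n$-positivity of unbounded $*$-representations, Math. Nachr. 141 (1989), 233--250.

\bibitem{Holevo} A.~S.~Holevo, \emph{Probabilistic and Statistical Aspects of Quantum Theory}, North-Holland, 1982.

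\bibitem{Hor} L.~H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, 2nd ed., Springer, 1990.

\bibitem{JM} P.~E.~T.~J{\o}rgensen, P.~S.~Muhly, Self adjoint extensions satisfying the Weyl operator commutation relations, J. Analyse Math. 37 (1980), 46--99.

\bibitem{KKW} M.~Keyl, J.~Kiukas, R.~F.~Werner, Schwartz operators, Rev. Math. Phys. 28 (2016), 1630001; arXiv:1503.04086.

\bibitem{LPY} P.~Lahti, J.-P.~Pellonp\"a\"a, K.~Ylinen, Two questions on quantum statistics, arXiv:quant-ph/0408186.

\bibitem{Ma} S.~Ma, Moment nullity and isomoment states in continuous-variable quantum systems, arXiv:2612.28800.

\bibitem{Neeb} K.-H.~Neeb, On analytic vectors for unitary representations of infinite dimensional Lie groups, Ann. Inst. Fourier 61 (2011), 1839--1874.

\bibitem{Nelson} E.~Nelson, Analytic vectors, Ann. of Math. 70 (1959), 572--615; for the example on a branched cover see M.~Reed, B.~Simon, \emph{Methods of Modern Mathematical Physics I}, Sect.~VIII.5.

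\bibitem{Nussbaum} A.~E.~Nussbaum, Quasi-analytic vectors, Ark. Mat. 6 (1965), 179--191.

\bibitem{Petersen} L.~C.~Petersen, On the relation between the multidimensional moment problem and the one-dimensional moment problem, Math. Scand. 51 (1982), 361--366.

\bibitem{PS} M.~Putinar, K.~Schm\"udgen, Multivariate determinateness, Indiana Univ. Math. J. 57 (2008), 2931--2968.

\bibitem{Reeh} H.~Reeh, A remark concerning canonical commutation relations, J. Math. Phys. 29 (1988), 1535--1536.

\bibitem{SLC} R.~Sala Mayato, P.~Loughlin, L.~Cohen, M-indeterminate distributions in quantum mechanics and the non-overlapping wave function paradox, Phys. Lett. A 382 (2018), 2914--2921.

\bibitem{SchH} K.~Schm\"udgen, On the Heisenberg commutation relation II, Publ. RIMS Kyoto Univ. 19 (1983), 601--671.

\bibitem{Sch} K.~Schm\"udgen, \emph{The Moment Problem}, Springer, 2017.

\bibitem{Wor} S.~L.~Woronowicz, The quantum problem of moments I, II, Rep. Math. Phys. 1 (1970/71), 135--145 and 175--183.

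\end{thebibliography}

\end{document}
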